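# Quasiclassical Green function in an external field to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Green functions of the Klein–Gordon and squared Dirac equations are expanded to all orders in the inverse momentum. The potential is smooth and rapidly decreasing, and has no assumed symmetry. Each term is a two-dimensional Fresnel integral over the ellipses whose foci are the arguments of the Green function, and all terms follow from one closed formula. The remainder is bounded uniformly in both arguments, so the same expression holds in the eikonal region, in the diffraction region and at infinity. The second correction is found explicitly for the Green functions, the wave functions and the small-angle scattering amplitudes.

## 1 Introduction

High-energy QED processes in an atomic field develop over lengths much greater than the impact parameter. Their amplitudes therefore require a Green function that remains accurate far behind the scatterer, where diffraction matters and the eikonal approximation fails.

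Such a quasiclassical Green function was found for the Coulomb field in [1] and for a central field in [2]. Lee, Milstein and Strakhovenko [3] removed the assumption of spherical symmetry and calculated the first correction in $1/\kappa$, where $\kappa$ is the momentum. They matched two overlapping regions and gave no bound on the error. The spin-dependent terms of the next order were obtained for a central field in [4]. Additional background fields were included at leading order in [5, 6]. The first correction to the analogous diffraction integral of gravitational lensing was studied in [7].

Higher orders of the eikonal expansion are known for the amplitude in a central field [8], for wave functions [9] and for propagators [10, 11]. In the last two cases the terms grow with the distance from the scatterer. Rigorous high-energy expansions exist for plane-wave solutions and for the amplitude [12, 13], and the microlocal structure of the resolvent up to infinity is described in [14]. To our knowledge, the explicit Green function of [3] has not been carried beyond the first correction, apart from the spin terms of [4].

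In section 2 we obtain it to all orders, Eqs. (14) and (15), and prove the uniform error bound (24). The complete second correction is given by (29) and (31)–(33). The average over a two-parameter family of curves and the subtracted kernel $\tilde g$ below are ideas of [3]. The new ingredients are the use of confocal ellipses, an exact formula for every Born term adapted to them, and a proof that matching at fixed points gives uniform accuracy.

Section 3 gives the wave functions. In section 4 we calculate the scattering amplitudes with the second correction and show why the curves of [3] have to be changed at this order.

The proof covers, for example, a screened potential of smooth extended nuclei. It does not cover an unscreened Coulomb tail or a point charge. Some restriction is unavoidable, since for a point charge angular momenta of order unity contribute to the second correction [15].

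## 2 Green function

Let $\kappa=\sqrt{\varepsilon^2-m^2}$, $\lambda=\varepsilon/\kappa$, $\mathbf r=\mathbf r_2-\mathbf r_1$ and $\mathbf n=\mathbf r/r$. The mass is fixed and the $z$ axis is directed along $\mathbf n$. We consider the outgoing solution of

$$[\kappa^2+\Delta_2-2\kappa\phi(\mathbf r_2)]D=\delta(\mathbf r),\qquad D=D_0F,\qquad D_0=-\frac{e^{i\kappa r}}{4\pi r}.\tag{1}$$

For the Klein–Gordon and squared Dirac equations, respectively,

$$\phi=\lambda V-\frac{V^2}{2\kappa},\qquad \phi=\lambda V-\frac{V^2+i\boldsymbol\alpha\cdot\nabla V}{2\kappa}.\tag{2}$$

The Dirac Green function itself is $[\gamma^0(\varepsilon-V)+i\boldsymbol\gamma\cdot\nabla_2+m]D$.

We take the size of the potential as the unit of length. At first $\phi$ is any matrix function, independent of $\kappa$, for which all the norms

$$\|\phi\|_\nu=\max_{|\alpha|\le\nu}\ \sup_{\mathbf y}\,(1+y)^\nu|\partial^\alpha\phi(\mathbf y)|$$

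are finite. The constants $C$ and $\nu$ below depend only on the order of the expansion and on bounds for finitely many of these norms. Hence (2) may be substituted into the final estimates.

With $d_{1,2}=|\mathbf y-\mathbf r_{1,2}|$, the integral form of (1) is

$$F=1+T[\phi F(\cdot,\mathbf r_1)],\qquad T[f]=-\frac{\kappa r}{2\pi}\int\frac{d\mathbf y}{d_1d_2}\,e^{i\kappa(d_1+d_2-r)}f(\mathbf y).\tag{3}$$

We introduce spheroidal coordinates through $x\in[0,1]$ and a vector $\mathbf q\perp\mathbf n$:

$$\mathbf y=\mathbf R_x=\frac{\mathbf r_1+\mathbf r_2}{2}+\Big(x-\frac12\Big)t\,\mathbf n+\beta\sigma\frac{\mathbf q}{q},\tag{4}$$

$$\beta=\sqrt{x(1-x)},\qquad \tau=q^2/\kappa,\qquad t=r+\tau,\qquad \sigma=\sqrt{t^2-r^2}.$$

At fixed $\mathbf q$ this is half of an ellipse with foci $\mathbf r_1,\mathbf r_2$. We have $d_1=xr+\tau/2$, $d_2=(1-x)r+\tau/2$ and $d\mathbf y=d_1d_2\,dx\,d\tau\,d\varphi$, where $\varphi$ is the azimuth of $\mathbf q$. Define

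$$\langle B\rangle=\int\frac{d\mathbf q}{i\pi}e^{iq^2}B=-i\kappa\int_0^\infty d\tau\,e^{i\kappa\tau}B^\circ(\tau),\qquad\langle1\rangle=1,\tag{5}$$

where $B^\circ$ is the mean over $\varphi$. Then, exactly,

$$T[f]=\Big\langle-ir\int_0^1dx\,f(\mathbf R_x)\Big\rangle.\tag{6}$$

### 2.1 Expansion at fixed $\mathbf r_1$ and $\mathbf r_2$

Consider the $n$th Born term with successive potentials $e^{i\mathbf k_j\cdot(\mathbf y-\mathbf r_1)}$ and with $\kappa$ large and positive imaginary. Put $\mathbf K_j=\mathbf k_1+\dots+\mathbf k_j$ and $\mathbf K_0=0$. Then

$$F^{(n)}=-4\pi re^{-i\kappa r}(2\kappa)^nI(\kappa),\qquad I(\omega)=\int\frac{d\mathbf l}{(2\pi)^3}\frac{e^{i(\mathbf l+\mathbf K_n)\cdot\mathbf r}}{\prod_{j=0}^n[\omega^2-(\mathbf l+\mathbf K_j)^2]}.\tag{7}$$

We evaluate this in two ways. Below, $\int d^nx$ extends over $0=x_0<x_1<\dots<x_n<x_{n+1}=1$, and $\Phi=\sum x_j\mathbf k_j\cdot\mathbf r$.

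Feynman parametrization gives

$$F^{(n)}=\int d^nx\,e^{i\Phi}(2\kappa\,\partial_M)^ne^{ir(\sqrt{\kappa^2-M}-\kappa)},\qquad M=\sum_{i,j}[\min(x_i,x_j)-x_ix_j]\,\mathbf k_i\cdot\mathbf k_j.\tag{8}$$

Expand in $1/\kappa$, replace $\mathbf k_j$ by $-i\nabla$ acting on the $j$th potential, and sum over $n$. This defines the eikonal series $\sum\kappa^{-j}\Psi_j$.

The remainders in the expansion of (8) grow at most as powers of $r$. They may therefore be inserted into the relation $F^{(n)}=T[\phi F^{(n-1)}]$, whose kernel decreases exponentially. It follows that

$$\sum_j\kappa^{-j}\Psi_j=1+T\Big[\phi\sum_j\kappa^{-j}\Psi_j\Big]\tag{9}$$

as formal series, with (5) expanded by integration by parts in $\tau$. Each coefficient involves only derivatives of bounded order on the segment $[\mathbf r_1,\mathbf r_2]$. Thus (9), like any such identity proved for exponentials, holds for all $\phi$ by Fourier transformation. Convergence of the sums over $n$ is shown in section 2.2.

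The second evaluation uses light-cone variables [16]. Write

$$I(\kappa)=\int_0^\infty dt\,e^{i\kappa t}\int\frac{d\omega}{2\pi}e^{-i\omega t}I(\omega),\qquad 0<\mathrm{Im}\,\omega<\mathrm{Im}\,\kappa,$$

and put $l_\pm=\omega\pm l_z$. The $j$th denominator becomes $p_j[l_--K_{jz}-(\mathbf l+\mathbf K_j)_\perp^2/p_j]$, where $p_j=l_++K_{jz}$. The integral over $l_-$ produces an ordered integral over the times $x_j(t+r)/2$. We replace $l_+$ by $p=l_++\sum x_ik_{iz}$ and define

$$p_j=p+K_{jz}-\sum_ix_ik_{iz},\qquad \mu_j=\frac{x_{j+1}-x_j}{p_j},\qquad\mu=\sum_{j=0}^n\mu_j,$$

$$\Omega(p)=\frac1\mu\sum_{0\le i<j\le n}\mu_i\mu_j(\mathbf K_i-\mathbf K_j)_\perp^2,\qquad W(p)=\frac1{\mu\,p_0\cdots p_n},\tag{10}$$

$$s=2\kappa+\sum_j(2x_j-1)k_{jz},\qquad \mathbf P=\sum_j\beta_j\mathbf k_{j\perp}.$$

The Gaussian integral over $d\mathbf l_\perp/(2\pi)^2$ equals $e^{-i(t+r)\Omega/2}/[2\pi i(t+r)\mu]$. The integral over $p$ vanishes for $t<r$. For $t>r$ it can be taken over a circle enclosing all singularities of $\Omega$ and $W$:

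$$F^{(n)}=-\kappa r\int d^nx\,e^{i\Phi}\int_0^\infty d\tau\,[-i\kappa(t+r)]^{n-1}\oint\frac{dp}{2\pi i}\,W e^{\frac i2[(s-p)\tau-(t+r)\Omega]}.\tag{11}$$

Each factor $-i\kappa(t+r)$ is generated by the operator $e^{-irs}(-2\kappa\partial_s)e^{irs}$. The remaining integral over $\tau$ is $2ie^{-ir\Omega}/(s-p-\Omega)$. For large $|s|$ it has one pole outside the circle, at the root $p(s)=s+O(1/s)$ of $p+\Omega(p)=s$. Hence

$$F^{(n)}=-2i\kappa r\int d^nx\,e^{i\Phi-irs}(-2\kappa\partial_s)^{n-1}\big[p'W(p)e^{irp}\big],\qquad p'=dp/ds.\tag{12}$$

The average of the same exponentials over the ellipses has a similar form. Their mean over $\varphi$ contains $J_0(\sigma P)$, which is the contour integral in (11), without the factor $e^{is\tau/2}$, for $W=1/p$ and $\Omega=P^2/p$. Therefore

$$\Big\langle e^{i\sum\mathbf k_j\cdot(\mathbf R_{x_j}-\mathbf r_1)}\Big\rangle=2\kappa\,e^{i\Phi-irs}\,\frac{\tilde p'}{\tilde p}\,e^{ir\tilde p},\qquad \tilde p=\frac s2+\sqrt{\frac{s^2}4-P^2}.\tag{13}$$

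Dividing the integrand of (12) by (13), we obtain

$$\boxed{\;\mathcal C_n=-ir\,\frac{\tilde p}{\tilde p'}\,e^{ir(p-\tilde p)}\big[-2\kappa(\partial_s+irp')\big]^{n-1}p'W(p).\;}\tag{14}$$

The derivatives are taken at fixed $\kappa$, and $s$ is then given its value (10). Expanding (14) in $1/\kappa$, with $\mathbf k_j=-i\nabla$ acting on the $j$th potential, we define functionals $B_j$ by

$$\sum_{j\ge0}\kappa^{-j}B_j=\sum_{n\ge1}\int d^nx\;\mathcal C_n\,\phi(\mathbf R_{x_n})\cdots\phi(\mathbf R_{x_1}).\tag{15}$$

By construction, $1+\sum\kappa^{-j}\langle B_j\rangle$ reproduces the eikonal series at fixed $\mathbf r_1,\mathbf r_2$.

We have $\mathcal C_1=-ir$, so the first Born term is exact already at leading order. Also $\mathcal C_n=(-ir)^n+O(1/\kappa)$, so $1+B_0$ is the ordered exponential of $-ir\int\phi(\mathbf R_x)dx$.

Each coefficient of $\mathcal C_n/(-ir)^n$ is a sum over a bounded number of marked vertices, with a summand independent of $n$. Indeed, sums with weights $x_{j+1}-x_j$ are integrals over $x$ of polynomials in $\sum_i\mathbf k_i\theta(x-x_i)$ and $\sum_ix_ik_{iz}$, while $\ln(p_1\cdots p_n)$ and $n$ are themselves sums over vertices. For scalar $\phi$ the unmarked vertices exponentiate. Each $B_j$ with $j\ge1$ is then $1+B_0$ times a polynomial functional of $\phi$.

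### 2.2 Estimate of the remainder

Place the origin at the scatterer and write $\mathbf r_1=\mathbf b-a_1\mathbf n$, $\mathbf r_2=\mathbf b+a_2\mathbf n$, with $\mathbf b\perp\mathbf n$. For $\kappa\ge1$ put

$$a=\min(a_1,a_2),\qquad L=1+\min(r_1,r_2),\qquad\Lambda=\begin{cases}\min(1,\kappa/L),&b\le a,\\ 1,&b>a.\end{cases}\tag{16}$$

**Two classes of functionals.** Let $z_j=rx_j$, $\gamma_j=r\beta_j^2$ and $\ell=z_n-z_1$. We call a functional *admissible* if it is a sum of terms

$$\int_{0<z_1<\dots<z_n<r}d^nz\;h(z_1,\dots,z_n;r)\,\partial^{\alpha_n}\phi(\mathbf R_{x_n})\cdots\partial^{\alpha_1}\phi(\mathbf R_{x_1}),\qquad n\ge1,$$

with $\sum|\alpha_j|\le\nu$, at most $C^n$ terms for each $n$, and

$$|h|\le C^n(1+\ell)^\nu\prod_j\big(1+r^{-1}+\gamma_j^{-1/2}\big),\tag{17}$$

$$\Big|\Big(\gamma_1\sum_j\partial_{z_j}\Big)^ih\Big|\le C_i^n(1+\ell)^\nu\quad\text{for }\gamma_1\ge\max(1,2\ell),\ i\ge0.\tag{18}$$

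The factors may be different functions, and several may be taken at one point. A point may also be fixed at $z=0$ or $z=r$. It then counts in $\ell$ but not in the product in (17).

The $B_j$ are admissible. Outside the exponent of (14), $r$ occurs to a power at most $n$ and is absorbed in $d^nz$. When all $x_j$ coincide, (10) gives $\Omega=P^2/p$, so that $p=\tilde p$. The coefficients of the series $p-\tilde p$ are polynomials in $\mathbf k_j$, $x_j$ and $\beta_i\beta_j$. They are therefore combinations of $x_i-x_1$ and $\beta_i\beta_j-\beta_1^2$ with polynomial coefficients. Multiplication by $r$ turns these into $z_i-z_1$ and $\sqrt{\gamma_i\gamma_j}-\gamma_1$. Both obey (17) and (18), because $\gamma_i-\gamma_1=(z_i-z_1)(1-x_i-x_1)$. The number of terms grows only as a power of $n$.

The second class consists of the functionals $-ir\int dx\,(\phi\Psi_j)(\mathbf R_x)$ that occur in (9). By (8), $\Psi_j(\mathbf y,\mathbf r_1)$ is a sum of integrals over the points $\mathbf y_i=\mathbf r_1+x_i(\mathbf y-\mathbf r_1)$, with kernels $d_1^kM^l$, where $l\le j$ and $k\le n+l$.

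Regard $d_1$ as an independent variable, differing from $|\mathbf y-\mathbf r_1|$ by at most 1. The coefficients of $d_1M$ are bounded by $d_1(1-x_i)\le1+y+y_i$. Also $(1+d_1)\int dx_i(1+y_i)^{-2}\le C$, and the ordering supplies $1/n!$. Thus the sum over $n$ converges. Moreover, $\Psi_j$ and each of its derivatives in $\mathbf y$ and $d_1$ are bounded by $C(1+y)^\nu$, uniformly in $\mathbf r_1$.

**Expansion with a remainder.** For a functional of either class we claim that

$$\int_0^\infty d\tau\,|\partial_\tau^iB^\circ|\le CL^\nu.\tag{19}$$

This follows from three properties of the ellipses.

1. The longitudinal coordinate of $\mathbf R_x$ grows with $z$ at the rate $t/r\ge1$. Hence powers of $\ell$ are absorbed by the decrease of $\phi$. The weight in (17) has a bounded integral over every unit interval, so the $n$-fold integrals are at most $C^n/n!$.
2. With $\tau_0=r_1+r_2-r$, we have $|\tau-\tau_0|\le2|\mathbf R_x|$. This bounds the integral over $\tau$.
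3. We have $t\beta^2\le2\min(d_1,d_2)\le2(L+|\mathbf R_x|)$.

For $\tau\ge1$ and $i\ge1$,

$$|\partial_\tau^i\mathbf R_x|\le C\big(1+\sqrt{t\beta^2/\tau}\big),\tag{20}$$

and property 3 applies. For $\tau\le1$, recall that the derivative with respect to $\sigma^2$ of the mean over a circle of radius $\sigma$ is one quarter of the mean of the Laplacian over the disk. Since $\partial_\tau\sigma^2=2t$, transverse derivatives appear in pairs, with factors $t\beta_i\beta_j$ or $\beta_i\beta_j$. Inside the disk the distances to the foci differ from $d_{1,2}$ by at most $\tau$. So properties 1 and 3 and the bounds on $\Psi_j$ remain valid there. This proves (19).

Integration by parts in (5) now gives

$$\langle B\rangle=\sum_{j<N}(i/\kappa)^j\,\partial_\tau^jB^\circ(0)+O(\kappa^{-N}L^\nu).\tag{21}$$

By multilinearity, the remainders for two potentials $\phi$ and $\phi_*$ differ by at most $C\kappa^{-N}L^\nu\|\phi-\phi_*\|_\nu$.

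**Matching property.** *Let $B$ be a polynomial in $1/\kappa$ whose coefficients are sums of functionals of the two classes, and let $N\ge0$. Suppose that $\langle B\rangle=O(\kappa^{-N})$ for every potential and every fixed $\mathbf r_1,\mathbf r_2$. Then $|\langle B\rangle|\le C\kappa^{-N}\Lambda$ for all $\mathbf r_1,\mathbf r_2$.*

For bounded $L$ this follows from (21). For large $L$, cut the potential off smoothly so that it vanishes at $y>cL$, where $c$ is a small constant. The change of $\phi$ has norm at most $CL^{-\nu-1}$, so $\langle B\rangle$ changes by at most $C\kappa^{-N}/L\le C\kappa^{-N}\Lambda$. It remains to treat the truncated potential.

If $b>a$, then $\tau_0=(r_1-a_1)+(r_2-a_2)\ge(1-2^{-1/2})(L-1)$. By property 2, $B$ vanishes unless $\tau\ge L/5$. The derivatives (20) are then bounded, and (19) holds without the factor $L^\nu$. Integration by parts has no boundary terms and gives the result.

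If $b\le a$, let the ellipse cross the plane through the origin perpendicular to $\mathbf n$ at the point $\mathbf y_0=\mathbf b+\boldsymbol\rho$. Put $\boldsymbol\vartheta=\boldsymbol\rho/a$. Then $\tau=\sum_i\sqrt{a_i^2+\rho^2}-r$, and

$$\nabla_\rho\tau=J\boldsymbol\vartheta,\qquad J=\sum_{i=1,2}\Big(\frac{a_i^2}{a^2}+\vartheta^2\Big)^{-1/2},\qquad\langle B\rangle=\frac{\kappa}{2\pi ia}\int d\boldsymbol\rho\,e^{i\kappa\tau}JB.\tag{22}$$

By property 2 only $\vartheta<2$ contributes. There $J$, $1/J$ and their derivatives are bounded. The crossing occurs at $z_0=r(a_1+\tau/2)/t$, and for $z=z_0+\xi$

$$\mathbf R_x=\mathbf y_0+\mathbf n\,\xi t/r+a\boldsymbol\vartheta\Big[\sqrt{\gamma(z_0+\xi)/\gamma(z_0)}-1\Big].$$

On the support of the potential $|\xi|\le2ca$, and $\gamma$ is of order $a$. Terms with a point fixed at an end vanish. The last two terms of $\mathbf R_x$, and all their derivatives in $\boldsymbol\vartheta$, are $O(\xi)$. The derivatives of $z_0$ are $O(a)$, so (18) bounds those of $h$.

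For the second class, write $\Psi_j$ as an integral over the distances $|\mathbf y-\mathbf y_i|$. It then depends on $\mathbf r_1$ only through $1/d_1$ and the direction of $\mathbf y-\mathbf r_1$. Both are independent of $\mathbf y_0$ and have bounded derivatives in $\boldsymbol\vartheta$.

Consequently $B=\mathcal B(\mathbf y_0,\boldsymbol\vartheta)$, where the function $\mathcal B$ does not depend on $\mathbf b$ and vanishes for $y_0>a/2$. All its derivatives decrease rapidly in $\mathbf y_0$, uniformly in $a_1,a_2$. Write $\mathcal B=\mathcal B(\mathbf y_0,0)+\boldsymbol\vartheta\cdot\mathbf G$ by Taylor's formula. Using (22) and integrating by parts, we find

$$\langle\mathcal B\rangle=\langle\mathcal B(\mathbf y_0,0)\rangle+\frac i\kappa\Big\langle J^{-1}\big(\nabla_{y_0}+a^{-1}\nabla_\vartheta\big)\cdot\mathbf G\Big\rangle.$$

The last integrand has the same properties as $\mathcal B$. We repeat this step and estimate the final integral by its modulus:

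$$\langle B\rangle=\sum_{j\le N}\kappa^{-j}\langle E_j(\mathbf b+\boldsymbol\rho)\rangle+O(\kappa^{-N}/a).\tag{23}$$

The functions $E_j$ are independent of $\kappa$ and $\mathbf b$. At fixed points $\langle E_j\rangle\to E_j(\mathbf b)$ as $\kappa\to\infty$. The hypothesis holds for all $b\le a$, so successively $E_0=\dots=E_{N-1}=0$.

By (22), $|\langle E_N\rangle|\le C\kappa/a$. Also, $\boldsymbol\rho$ and $\mathbf q'=\mathbf q\sqrt{a/\kappa}$ are related by a map which, with its inverse, has bounded derivatives. Hence the Fourier transform of $E_N$ in $\mathbf q'$ has a bounded $L^1$ norm. Since $|\langle e^{i\mathbf k\cdot\mathbf q'}\rangle|=1$, we get $|\langle E_N\rangle|\le C$. The matching property is proved.

**Comparison with the exact solution.** Put $\Psi=\sum_{j\le N+2}\kappa^{-j}\Psi_j$ and $\tilde F=1+T[\phi\Psi]$, and let $\tilde D$ be the kernel $D_0\tilde F$. By (9) and (21),

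$$|\tilde F-\Psi|(\mathbf y,\mathbf r_1)\le C\kappa^{-N-3}(1+y)^\nu.$$

In operator notation $(1-2\kappa D_0\phi)\tilde D=D_0(1+\mathcal E)$, where

$$\mathcal E(\mathbf y,\mathbf r_1)=2\kappa\phi(\mathbf y)D_0(\mathbf y,\mathbf r_1)(\Psi-\tilde F),\qquad|\mathcal E|\le\frac{C\kappa^{-N-2}}{(1+y)^4d_1}.$$

From $r\le d_1+d_2$ we have

$$\int\frac{d\mathbf y}{(1+y)^4d_1d_2}\le\frac{C}{rL}.$$

Therefore $|\tilde F|\le C\kappa$, and the Neumann series for $D=\tilde D(1+\mathcal E)^{-1}$ converges at large $\kappa$. It solves (3) and satisfies $|F-\tilde F|\le C\kappa^{-N-1}/L$.

This solution is unique. Indeed, on bounded functions $1-2\kappa D_0\phi$ has the right inverse $1+2\kappa D\phi$, and $D_0\phi$ is compact, so the Fredholm alternative applies.

By section 2.1, the difference $\tilde F-1-\sum_{j\le N}\kappa^{-j}\langle B_j\rangle$ is $O(\kappa^{-N-1})$ at fixed points. The matching property now gives the main result. *For every $N\ge0$, all sufficiently large $\kappa$ and all $\mathbf r_1\ne\mathbf r_2$,*

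$$\boxed{\;\Big|D-\frac{ie^{i\kappa r}}{4\pi^2r}\int d\mathbf q\,e^{iq^2}\Big[1+\sum_{j=0}^N\frac{B_j}{\kappa^j}\Big]\Big|\le\frac{C\Lambda}{r\,\kappa^{N+1}}.\;}\tag{24}$$

Neither $C$ nor the lower bound on $\kappa$ depends on the points. The choice of origin enters only the error bound. The $B_j$ may be replaced by any admissible functionals with the same expansion at fixed points, and we use this freedom to simplify the first two corrections.

### 2.3 Green function with the second correction

Let $\phi$ be scalar. Integrals are now over $0<z<r$, potentials are taken at $\mathbf R_{z/r}$, and subscripts label integration points. For a function $A(z)$ put $\bar A=r^{-1}\int A$ and $\hat A=[A(0)+A(r)]/2$. Define

$$g_{12}=\min(z_1,z_2)-\frac{z_1z_2}r,\qquad\gamma=\frac{z(r-z)}r,\qquad\tilde g_{12}=g_{12}-\sqrt{\gamma_1\gamma_2},$$

$$\chi=\int\phi,\qquad\mathbf f=\nabla_\perp\phi,\qquad H=\nabla_\perp\nabla_\perp\phi,\qquad\zeta=\hat\phi-\bar\phi,\tag{25}$$

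$$\mathbf v=\int_z^r\mathbf f-\int x\,\mathbf f,\qquad w=z\bar\phi-\int_0^z\phi,\qquad\mathbf A_\pm=\int\beta^{\pm1}\mathbf f,\qquad\eta=\mathbf v^2+\phi^2.$$

A prime denotes $d/dz$. On the straight segment we also use $\boldsymbol\varrho(z_1)=\int g_{12}\mathbf f_2\,dz_2$, $I_\perp=\int\mathbf v^2$ and $I_\parallel=\int w'^2$. There $\boldsymbol\varrho'=\mathbf v$, $\mathbf v'=-\mathbf f$ and $w(z_1)=\int g_{12}\phi_2'\,dz_2$.

We first calculate the eikonal series. The exponential in (8) is the formal mean of $e^{-ir\varsigma M/2\kappa}$ over a variable $\varsigma$ with cumulants $1$, $i/\kappa r$, $3(i/\kappa r)^2,\dots$ At fixed $\varsigma$, the logarithm of the sum over $n$ is the sum of connected graphs with vertices $-i\varsigma\int\phi$ and lines $i\varsigma g_{12}\nabla_1\cdot\nabla_2/\kappa$. Denote by $\mathcal W[\phi]$ this sum at $\varsigma=1$ with only transverse gradients kept.

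We integrate the longitudinal gradients by parts, using

$$\partial_1\partial_2g_{12}=\delta(z_1-z_2)-\frac1r,\qquad\partial_1\partial_2g_{12}^2=2\gamma_1\delta(z_1-z_2)-\frac{4g_{12}}r.$$

This gives

$$\ln F=\mathcal W[\phi]+\frac1\kappa\Big(\zeta-\frac i2\int\phi^2\Big)+\frac{X_1+X_2+X_3+X_4}{\kappa^2}+\dots\tag{26}$$

Terms of order $\kappa^{-2}$ linear in $\phi$ are omitted here and below, since they match automatically by (6). The double line, the line with a loop, the three-vertex chain and the cumulants of $\varsigma$ contribute, respectively,

$$\begin{aligned}
X_1&=\int\gamma\big(\mathbf f^2+\tfrac12\phi'^2\big)-\frac{2I_\perp+I_\parallel}r,\\
X_2&=\widehat{\mathbf v^2}+\widehat{w'^2}-\frac12\int\gamma(\mathbf f^2+\phi'^2)-\frac{2(I_\perp+I_\parallel)}r-\frac12\int(\gamma w)'\Delta_\perp\phi,\\
X_3&=\frac{3i}2\bar\phi I_\perp-i\int\phi\,\boldsymbol\varrho\cdot\mathbf f-\frac i2\int\phi\,\mathbf v^2-\frac i2\int(\phi-\bar\phi)^3,\\
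X_4&=\bar\phi\int\gamma\Delta_\perp\phi+2\bar\phi\zeta+\frac32\Big(\frac1r-i\bar\phi\Big)(I_\perp+I_\parallel)-\frac i2r\bar\phi^3.
\end{aligned}$$

Their sum is $\frac14\int\gamma\Delta_\perp\phi^2-i\int\phi\,\boldsymbol\varrho\cdot\mathbf f-\frac i2\int\phi^3+Y_1$, where

$$Y_1=\hat\eta-\frac52\overline{\mathbf v^2}-\frac32\overline{\phi^2}+\frac12\bar\phi^2-\frac i2\int\phi\,\mathbf v^2+\frac12\int(\bar\phi\gamma-\gamma'w)\Delta_\perp\phi.\tag{27}$$

The other three terms, and the term $\int\phi^2$ in (26), are absorbed by changing the argument of $\mathcal W$:

$$\ln F=\mathcal W[u]+\frac\zeta\kappa+\frac{Y_1}{\kappa^2}+\dots,\qquad u=\phi+\frac{\phi^2}{2\kappa}+\frac{\phi^3}{2\kappa^2}.\tag{28}$$

We seek the same series in the form $F=\langle\exp(-i\chi+S_1/\kappa+S_2/\kappa^2)\rangle$, with all functionals evaluated on $u$ and

$$S_1=-\frac i2\iint\tilde g_{12}\,\mathbf f_1\cdot\mathbf f_2,$$

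$$S_2=\frac14\iint\tilde g_{12}^2\,\mathrm{tr}\,H_1H_2-\frac i2\iiint\tilde g_{12}\tilde g_{23}\,\mathbf f_1\cdot H_2\mathbf f_3+Y.\tag{29}$$

By (13), the average acts on a functional on the straight segment as

$$\exp\Big[\frac{ir}{2\kappa}\Delta_*+\frac i\kappa Z-\frac{\Delta_*+Z^2+rZ\Delta_*}{2\kappa^2}+\dots\Big],\qquad\Delta_*=-P^2,\quad Z=i\sum_j\big(x_j-\tfrac12\big)k_{jz}.$$

The first term turns $\tilde g$ into $g$ and so produces $\mathcal W[u]$. For the others we use

$$Z\int\phi^k=\widehat{\phi^k}-\overline{\phi^k},\qquad ZI_\perp=\widehat{\mathbf v^2}-3\overline{\mathbf v^2},\qquad rZ\mathbf A_+=\tfrac14\mathbf A_--2\mathbf A_+.$$

The logarithm of the average is then $\mathcal W[u]+\zeta/\kappa+(Y+Y_2)/\kappa^2$, with

$$Y_2=\frac12\hat\eta-\frac32\overline{\mathbf v^2}-\frac12\overline{\phi^2}+\frac12\zeta^2-\frac{3+ir\zeta}2\mathbf A_+^2+\frac14\mathbf A_+\cdot\mathbf A_-+\frac\zeta2\int\gamma\Delta_\perp\phi.\tag{30}$$

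Comparison with (28) gives $Y=Y_1-Y_2$:

$$\begin{aligned}Y={}&\frac12\hat\eta-\bar\eta+\frac{\bar\phi^2-\zeta^2}2+\frac{3+ir\zeta}2\mathbf A_+^2-\frac14\mathbf A_+\cdot\mathbf A_-\\&-\frac i2\int\phi\,\mathbf v^2+\frac12\int\big[(\bar\phi-\zeta)\gamma-\gamma'w\big]\Delta_\perp\phi.\end{aligned}\tag{31}$$

All these terms are admissible. Indeed, $|\tilde g|\le\ell$ and $\beta_1/\beta_2\le1+\sqrt{\ell/\gamma_2}$. Every other factor $\gamma$ or $r\beta_1\beta_2$ is accompanied either by $1/r$ or by a point fixed at an end, in which case it is at most $\ell$. Condition (18) follows as in section 2.2.

For the Klein–Gordon equation $u=\lambda V+O(\kappa^{-3})$. Re-expansion in $1/\kappa$ leaves remainders equal to $\kappa^{-3}$ times admissible functionals, which are controlled by the matching property with $N=0$. Finally,

$$\boxed{\;D=\frac{ie^{i\kappa r}}{4\pi^2r}\int d\mathbf q\,e^{iq^2-i\chi}\,\Pi+O\Big(\frac{\Lambda}{r\kappa^3}\Big),\qquad\Pi=1+\frac{S_1}\kappa+\frac{S_2+S_1^2/2}{\kappa^2},\;}\tag{32}$$

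where $\phi$ in (25), (29) and (31) is replaced by $u=\lambda V$.

For the squared Dirac equation, $\phi$ has the extra term $\delta\phi=-i\Gamma/2\kappa$, where $\Gamma=\boldsymbol\alpha\cdot\nabla V$. Terms linear in $\Gamma$ involve no matrix ordering, so they follow by varying the scalar result with $\delta u=(1+u/\kappa)\delta\phi$. The quadratic term comes from the ordered exponential $B_0$. Thus (32) holds with

$$S_1\to S_1-\frac12\int\Gamma,$$

$$S_2\to S_2-\frac12\int u\Gamma-\frac12\iint\tilde g_{12}\,\mathbf f_1\cdot\nabla_\perp\Gamma_2+\frac18\iint_{z_1>z_2}[\Gamma_1,\Gamma_2].\tag{33}$$

The functional $S_1$ has the kernel found in [3]. The additional term $\zeta/\kappa$ of that paper is generated here by the longitudinal stretching of the ellipse. The term $\int u\Gamma$ and the commutator in (33) agree with those obtained for a central field in [4].

## 3 Wave functions

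Let $\mathbf r_1=\mathbf r_2-r\mathbf n$ and $r\to\infty$. Equation (3) becomes the equation for $e^{-i\mathbf p\cdot\mathbf r_2}\psi^{(+)}_{\mathbf p}(\mathbf r_2)$, where $\mathbf p=\kappa\mathbf n$. Properties 1 and 2 of section 2.2 allow the limit to be taken under the integrals. Since (24) is uniform, it gives the wave function to any order.

Now let $\mathbf r$ denote the observation point and $z\in(0,\infty)$ the distance upstream. The ellipses become parabolas:

$$\mathbf R=\mathbf r-\mathbf n\Big(z-\frac{q^2}{2\kappa}\Big)+\mathbf q\sqrt{\frac{2z}\kappa},\qquad\tilde g_{12}=\min(z_1,z_2)-\sqrt{z_1z_2}.$$

From (32) we obtain, uniformly in $\mathbf r$,

$$\psi^{(+)}_{\mathbf p}(\mathbf r)=e^{i\mathbf p\cdot\mathbf r}\int\frac{d\mathbf q}{i\pi}\,e^{iq^2-i\chi}\,\Pi+O(\kappa^{-3}).\tag{34}$$

With $u_0=u|_{z=0}$ and $\mathbf F_k=\int z^k\,\mathbf f\,dz$, expression (31) reduces to

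$$\begin{aligned}Y={}&\frac{u_0^2}8+\frac14\big(\mathbf F_0^2-\mathbf F_{1/2}\cdot\mathbf F_{-1/2}+iu_0\mathbf F_{1/2}^2\big)-\frac i2\int u\Big(\int_z^\infty\mathbf f\Big)^2\\&+\frac12\int\Big(\int_0^zu-\frac{zu_0}2\Big)\Delta_\perp u.\end{aligned}\tag{35}$$

The Dirac wave function is the same limit of the matrix Green function, applied to a free spinor [3, 4]. It is given by (34) with the substitutions (33). The commutator is now integrated over $z_1<z_2$, because the direction of $z$ has been reversed.

## 4 Scattering of charged particles

Let $\mathbf Q$ be the momentum transfer and $\theta\le\pi/2$ the scattering angle. We take $a_1=a_2=a\to\infty$, with $b=a\tan(\theta/2)$ and $\mathbf b\parallel\mathbf Q$. The axis $\mathbf n$ then bisects the initial and final momenta, and the amplitude is

$$f=\lim\frac{r_1r_2}{r}\,e^{-i\kappa\tau_0}(F-1).$$

The factor $\Lambda$ in (24) keeps the error finite in this limit.

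Near the scatterer the ellipses become straight lines along $\mathbf n$, with impact parameter $\boldsymbol\rho$. The measure $dz$ is $c=\cos(\theta/2)$ times the element of length. From now on $\chi(\boldsymbol\rho)$ is the integral of $u$ along the line, and $\nabla$ and $\Delta$ act on $\boldsymbol\rho$. Equations (22) and (32) give

$$f=\frac\kappa{2\pi ic}\int d\boldsymbol\rho\,e^{-i\mathbf Q\cdot\boldsymbol\rho}\big(e^{-ic\chi}\Pi-1\big)+O(\kappa^{-2}).$$

At $c=1$ the quantities in $\Pi$ become

$$\tilde g_{12}=-\tfrac12|z_1-z_2|,\qquad\mathbf v(z)=\tfrac12\int\mathrm{sgn}(z_1-z)\,\mathbf f_1\,dz_1,$$

$$Y=\tfrac14\chi\Delta\chi-\tfrac i8\chi(\nabla\chi)^2-\tfrac i2\int u\,\mathbf v^2.$$

The integrand is smooth in $c$, and its Fourier transform decreases rapidly in $Q$. We may therefore expand in $1-c=Q^2/8\kappa^2+\dots$ and replace $Q^2$ by $-\Delta$. This adds $-\frac18e^{i\chi}\Delta[(1+i\chi)e^{-i\chi}]$ to $S_2$. Uniformly for $\theta\le\pi/2$, we obtain

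$$f=\frac\kappa{2\pi i}\int d\boldsymbol\rho\,e^{-i\mathbf Q\cdot\boldsymbol\rho}\big(e^{-i\chi}\Pi-1\big)+O(\kappa^{-2}),\tag{36}$$

$$\begin{aligned}S_1={}&\frac i4\iint|z_1-z_2|\,\mathbf f_1\cdot\mathbf f_2,\\
S_2={}&\frac1{16}\iint(z_1-z_2)^2\,\mathrm{tr}\,H_1H_2+\frac{\chi\Delta\chi-(\nabla\chi)^2}8\\&-\frac i8\iiint|z_1-z_2||z_2-z_3|\,\mathbf f_1\cdot H_2\mathbf f_3-\frac i2\int u\,\mathbf v^2.\end{aligned}\tag{37}$$

In a central field $z\,\partial_\rho u=\rho\,\partial_zu$, and integration by parts reduces (37) to

$$S_1=-\frac i2\rho\,\partial_\rho\int u^2,\qquad S_2=-\frac i6\partial_\rho\Big(\rho^2\partial_\rho\int u^3\Big)+\frac i{24}\rho(\partial_\rho\chi)^3-\frac18\rho\,\partial_\rho\chi\,\Delta\chi.$$

With $u$ expressed through $\phi$ by (28), these are the first and second corrections of Wallace [8]. This is an independent check of (31).

For a Dirac particle with $\varepsilon>0$ and conserved helicity $\pm1/2$, we use (33) and take the matrix element between unit spinors, with $U_2^\dagger U_1=\cos(\theta/2)$. The matrix term of order $1/\kappa$ is proportional to $U_2^\dagger\boldsymbol\alpha\cdot\mathbf Q\,U_1=0$. In terms of order $1/\kappa^2$ we may replace $\boldsymbol\alpha$ by $\mathbf n$ and the spin matrix $\boldsymbol\Sigma$ by $\pm\mathbf n$. The terms linear in $\Gamma$ then vanish on integration over $z$.

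The square of $\int\Gamma$ contributes $(\nabla\chi)^2/8$, and the factor $\cos(\theta/2)$ contributes $-[i\Delta\chi+(\nabla\chi)^2]/8$. Hence (36) holds with

$$S_2\to S_2-\frac i8\Delta\chi\pm\frac i4\iint_{z_1>z_2}\mathbf n\cdot[\mathbf f_1\times\mathbf f_2].\tag{38}$$

The last term is the geometric phase [17] acquired as the direction of motion turns. It vanishes in a central field. In general it makes the two helicity amplitudes differ at second order.

Finally, let us see why the curves of [3] had to be changed. Take $a_1=a_2=a=a_0\kappa^3$ and $\mathbf b=a\mathbf Q/2\kappa$, with $a_0$ and $\mathbf Q$ fixed. Equations (22) and (24) give

$$F-1=\frac{e^{i\kappa b^2/a}}{i\pi a_0\kappa^2}\Big[e^{-ia_0Q^4/64}\int d\boldsymbol\rho\,e^{-i\mathbf Q\cdot\boldsymbol\rho}(e^{-i\chi}-1)+o(1)\Big].\tag{39}$$

For the curves $\mathbf r_1+x\mathbf r+\beta\sqrt{2r/\kappa}\,\mathbf q$ of [3], the phase $q^2$ is exactly quadratic in the transverse displacement. The same calculation then gives (39) without the factor $e^{-ia_0Q^4/64}$. At these distances the formula of [3] thus has, in general, an error of order $\kappa^{-2}$, as large as the scattered wave itself. The missing factor is not a polynomial in the distance, so finitely many corrections polynomial in $r$ cannot supply it. The confocal ellipses contain it already at leading order.
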